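\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MM}{\mathcal{M}}

\title{Controllability and the matching ratio\\ for arbitrary degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proportion of nodes needed to control a directed network is one minus its directed matching ratio. Liu, Slotine and Barab\'asi observed that this ratio is essentially determined by the in- and out-degrees. Beringer and Tim\'ar proved this for the configuration model on $n$ vertices when the sum of the squared degrees is $o(n^2)$. We remove all assumptions on the degrees, and we also treat networks without loops and multiple edges. For a uniformly random simple directed graph with any prescribed in- and out-degrees, the matching ratio deviates from its mean by more than $\eps$ with probability at most $e^{-c\eps^2n}$, whenever $\eps\ge C\log n/\sqrt n$. In the configuration model a bound of this form holds for all $\eps>0$. The constants are absolute, and the order $\eps^2n$ of the exponent is optimal.
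\end{abstract}

\section{Introduction and results}

Liu, Slotine and Barab\'asi \cite{LSB} showed that the proportion $n_D(G)$ of nodes needed to control a directed network $G$ is $1-m(G)$, where $m(G)$ is the directed matching ratio. Their simulations indicate that $m(G)$ hardly changes when the edges are randomized and the degrees are kept. Beringer and Tim\'ar \cite[Theorem 1.1]{BT} made this rigorous for the random configuration model. If the in- and out-degrees are prescribed, and the total degrees are $d_1,\dots,d_n$, then
\begin{equation}\label{eq.BT}
\pr\big(|m(G)-\ex m(G)|>\eps\big)\le2\exp\Big\{-\frac{\eps^2n^2}{8\sum_id_i^2}\Big\}.
\end{equation}
The same holds with 32 in place of 8 if only the total degrees are prescribed. The usual edge-exposure martingale \cite{Wor} replaces $\sum_id_i^2$ by a multiple of $\sum_id_i$. Both bounds deteriorate as the degrees grow. Our first theorem shows that the degrees play no role. The models are defined in Subsection \ref{ss.models}.

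\begin{theorem}[Concentration in the configuration model]\label{thm.conf}
There is an absolute constant $c>0$ with the following property. Let $G$ be given by the directed configuration model on $n$ vertices, with arbitrary prescribed in- and out-degrees, or with arbitrary prescribed total degrees. Then for every $\eps>0$,
\[
\pr\big(|m(G)-\ex m(G)|>\eps\big)\le2e^{-c\eps^2n}.
\]
\end{theorem}

This is a short application of Talagrand's inequality for permutations \cite{Tal}, in the manner of McDiarmid \cite{McD}. Our main result concerns the model in which the randomized network is required to be simple.

\begin{theorem}[Concentration in simple networks]\label{thm.main}
There are absolute constants $c,C>0$ with the following property. Let $n\ge2$, and let $G$ be uniformly distributed on the simple directed graphs on $n$ vertices with an arbitrary realizable sequence of in- and out-degrees. Then
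\[
\pr\big(|m(G)-\ex m(G)|>\eps\big)\le e^{-c\eps^2n}\qquad\text{for every }\eps\ge\frac{C\log n}{\sqrt n}.
\]
The same holds if loops are allowed.
\end{theorem}

The exponent is optimal in both theorems, up to the value of $c$; see Remark \ref{rem.sharp}. We expect the bound $2e^{-c\eps^2n}$ to hold for simple networks also when $\eps<C\log n/\sqrt n$, but we do not prove this. Thus we obtain $\operatorname{Var}m(G)=O(\log^2n/n)$ for simple networks, where the best possible bound would be $O(1/n)$.

Concentration is usually transferred to simple graphs by conditioning the configuration model. This requires a lower bound on the probability of being simple, which is available when the second moment of the degrees is bounded \cite{Jan}, or when the degree distribution and its mean converge \cite{BR}. In general no transfer is possible. For example, take $k$ sources and $k$ sinks of degree one, and one source and one sink of degree $k$. Every simple realization has matching number at most 3, while the configuration model typically has a matching of size about $k/2$.

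Uniform simple graphs with large degrees can also be compared with a model with independent edges; see Barvinok \cite{Bar} and Mehrdad \cite{Meh}. That comparison can cost a factor exponential in $n$ or worse, which is too much here. Rapid mixing of the switch chain is now known for all bipartite degree sequences \cite{FQW}, but a polynomial spectral gap does not by itself give the concentration that we need. We know of no earlier proof, valid for all degree sequences, even that $m(G)-\ex m(G)\to0$ in probability for simple networks.

The convergence of the matching ratio along locally convergent sequences was proved in \cite{EL,BLS}, and extended to the mean for random directed graphs in \cite{BT}. Combining the latter result with our bounds gives almost sure convergence, however the graphs are coupled.

\begin{theorem}[Almost sure convergence]\label{thm.as}
For each $n$, let $G_n$ be a random directed graph as in Theorem \ref{thm.conf} or Theorem \ref{thm.main}. The degree sequences and the joint law of the $G_n$ are arbitrary.

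1) Almost surely, $m(G_n)-\ex m(G_n)=O(\log n/\sqrt n)$.

2) If $G_n$ converges in the local weak sense to a random rooted directed graph $(G,o)$ with finite expected degree, then $m(G_n)$ converges almost surely to the matching ratio $m_E(G,o)$ of \cite[Definition 3.1]{BT}.
\end{theorem}

Since $n_D=1-m$, all three theorems apply to the controllability parameter, with the limit $1-m_E(G,o)$ in the last one. They are proved in Sections \ref{s.conf}, \ref{s.simple} and \ref{s.as}, respectively.

\subsection{Notations}

The letters $c,C$ denote positive absolute constants whose values may change. The constants in $O(\cdot)$ are absolute unless we say otherwise. For a vector $z$ of nonnegative integers, $z!=\prod_xz_x!$. The unit vector at $x$ is $\one_x$.

\subsection{Directed matchings and network models}\label{ss.models}

\begin{defi}[Matching ratio]
A \emph{directed matching} is a set of edges with distinct tails and distinct heads. We write $\nu(G)$ for the largest size of a directed matching of $G$, and $m(G)=\nu(G)/n$.
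\end{defi}

We identify $G$ with its bipartite representation. It has $n$ \emph{rows} $i^-$ and $n$ \emph{columns} $i^+$, and an edge $(i,j)$ becomes the pair $i^-j^+$. Then $\nu(G)$ is the ordinary matching number. In this representation, $d_x$ is the degree of the row or column $x$. A \emph{rectangle} is a product $Q=A\times B$ of a set of rows and a set of columns, and $e(A,B)=|G\cap Q|$. By K\H{o}nig's theorem,
\begin{equation}\label{eq.konig}
\nu(G)=\min\{2n-|A|-|B|:\ e(A,B)=0\}.
\end{equation}

\noindent\textbf{The configuration model.} If the in- and out-degrees are prescribed, the tail half-edges are joined to the head half-edges by a uniform bijection. If the total degrees are prescribed, all half-edges are paired uniformly, one being left out if their number is odd, and the edges are oriented by independent fair coins.

\medskip
\noindent\textbf{Simple networks.} Let $L=\{i^-i^+:1\le i\le n\}$, or $L=\emptyset$ if loops are allowed. The graph $G$ is uniform among the sets of row--column pairs that avoid $L$ and have degrees $(d_x)$. In particular, a directed graph may contain both $(i,j)$ and $(j,i)$.

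\section{Concentration in the configuration model}\label{s.conf}

We use the following immediate consequence of the convex distance inequality for permutations.

\begin{theorem}[Talagrand {\cite[Theorem 5.1]{Tal}}]\label{thm.tal}
Let $\mathcal A,\mathcal B$ be sets of permutations of a finite set. Suppose that every $\pi\in\mathcal B$ has a set of at most $r$ positions such that each member of $\mathcal A$ differs from $\pi$ in at least $t$ of them. Then $\pr(\mathcal A)\pr(\mathcal B)\le e^{-t^2/(16r)}$ for the uniform measure.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.conf}]
The first model is a uniform permutation in which each edge occupies one position. The second is obtained by ordering all half-edges uniformly and directing an edge from position $2i-1$ to position $2i$.

A maximum matching of a permutation with $\nu\ge a+t$ occupies at most $2n$ positions. Any permutation with $\nu\le a$ must alter at least $t$ of its edges. Hence $\pr(\nu\le a)\pr(\nu\ge a+t)\le e^{-t^2/(32n)}$ for all $a$. So $\nu$ is at distance at least $t$ from its median with probability at most $4e^{-t^2/(32n)}$, and its mean is within $O(\sqrt n)$ of the median. The theorem follows, since for small $c$ it is trivial when $\eps=O(n^{-1/2})$.
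\end{proof}

\begin{rem}\label{rem.sharp}
Take $2k$ sources of degree 2, two sinks of degree $k$, and $2k$ sinks of degree 1. Let $X$ be the number of sources with both edges going to the large sinks. Then $0\le\nu-(2k-X)\le2$. The probability of $X=x$ is proportional to $\binom kx^22^{-x}$ in the simple model, and to $4^{-x}/(x!^2(2k-2x)!)$ in the configuration model. By Stirling's formula, in both cases $\pr(|m(G)-\ex m(G)|>\eps)\ge ce^{-C\eps^2n}$ for large $n$ and $0<\eps\le c$.
\end{rem}

\section{Concentration in simple networks}\label{s.simple}

In this section we prove Theorem \ref{thm.main}. The graph $G$ may be dense, but we will see that $\nu(G)$ is determined, up to a small error, by the matching numbers of polynomially many sparse rectangles. Given its degrees, the graph inside such a rectangle behaves like a configuration model (Subsections \ref{ss.switch} and \ref{ss.fixed}). The main difficulty is that these degrees are random, and their law depends on the rest of $G$. We control them in Subsections \ref{ss.edges} and \ref{ss.two}. The reduction to sparse rectangles is in Subsection \ref{ss.reduce}.

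Throughout, $n$ is large. Until Subsection \ref{ss.reduce} we fix a rectangle $Q=A\times B$ and a number $p$ with
\[
\frac{\log n}{\sqrt n}\le p\le p_0,
\]
where $p_0$ is a small absolute constant. A \emph{degree vector} is a $z\in\N^{A\cup B}$ whose sums over $A$ and over $B$ have a common value $|z|$. A \emph{configuration} on $z$ is a bijection between the row half-edges and the column half-edges, and $\Gamma_z$ denotes a uniform one. Each simple graph with degrees $z$ comes from $z!$ configurations. For a multigraph, $\nu$ will mean the matching number after all pairs in $L$ are discarded.

\subsection{Switchings}\label{ss.switch}

The estimates in this subsection are weighted versions of standard switching bounds; see \cite{McK,LMT}.

Let $F$ be a set of forbidden pairs. A configuration is \emph{admissible} if it is simple and avoids $F$. With $k=|z|\ge1$, we call $(z,F)$ \emph{$K$-light} if, for all $u\in A$ and $v\in B$,
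\begin{equation}\label{eq.light}
z_uz_v\le Kpk,\qquad\sum_{v'\in B:\,uv'\in F}z_{v'}\le Kpk,\qquad\sum_{u'\in A:\,u'v\in F}z_{u'}\le Kpk.
\end{equation}
Let $\phi$ be a function on graphs that changes by at most $p$ when an edge is added. Put
\[
\sigma(z)=\ex\big[e^{\phi(\Gamma_z)};\ \Gamma_z\text{ is admissible}\big],
\]
and let $H_z$ be a random admissible graph with degrees $z$, with law proportional to $e^\phi$.

\begin{lemma}\label{lem.switch}
If $(z,F)$ is $K$-light and $p_0$ is small in terms of $K$, then the following hold, with constants depending only on $K$.

1) $\Gamma_z$ is admissible with probability at least $e^{-O(pk)}$.

2) If $u\in A$, $v\in B$ and $z_u,z_v\ge1$, then $\sigma(z-\one_u-\one_v)=e^{O(p)}\sigma(z)$.

3) If $uv\in Q\setminus F$, then $\pr(uv\in H_z)=e^{O(p)}z_uz_v/k$.
\end{lemma}

\begin{proof}
Note that $1/k\le Kp$. Call an edge $u'v'$ of a configuration \emph{free for} $(u,v)$ if neither $uv'$ nor $u'v$ is an edge or belongs to $F$. This implies $u'\ne u$ and $v'\ne v$. By \eqref{eq.light}, all but at most $4Kpk$ edges are free for any given $(u,v)$.

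1) Order the row half-edges. Let $\Omega_i$ be the set of configurations whose first $i$ edges are distinct pairs outside $F$. Take a member of $\Omega_{i-1}\setminus\Omega_i$, with $i$th edge $uv$. Exchanging the column half-edges of this edge and of an edge free for $(u,v)$ gives a member of $\Omega_i$. Each member of $\Omega_i$ arises in at most $2Kpk$ ways, since $uv$ is either forbidden or still an edge. So $|\Omega_{i-1}\setminus\Omega_i|=O(p)|\Omega_i|$, and we multiply over $i$.

2) Let $y=z-\one_u-\one_v$ be obtained by removing a half-edge $h$ at $u$ and a half-edge $h'$ at $v$. In an admissible configuration on $y$, replace an edge $u'v'$ that is free for $(u,v)$ by $uv'$ and $u'v$, using $h$ and $h'$. This operation is injective, so
\[
k!\,\sigma(z)\ge e^{-O(p)}k\,(k-1)!\,\sigma(y).
\]
Conversely, the admissible configurations on $z$ that join $h$ to $h'$ have total weight at most $e^p(k-1)!\,\sigma(y)$. In any other admissible configuration, $h$ and $h'$ lie on edges $uv'$ and $u'v$. Choose an edge $u''v''$ that is free for $(u',v')$, and replace these three edges by $u'v''$ and $u''v'$. There are at least $k-4Kpk$ choices, and each admissible configuration on $y$ arises in at most $k^2$ ways. This gives the reverse inequality.

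3) We may assume $z_u,z_v\ge1$. The admissible configurations joining $h$ to $h'$ have total weight $e^{O(p)}(k-1)!\,\sigma(y)\pr(uv\notin H_y)$. By 2),
\[
\pr(uv\in H_z)=e^{O(p)}\frac{z_uz_v}k\,\pr(uv\notin H_y).
\]
This proves the upper bound. Since $(y,F)$ is $2K$-light, the upper bound also gives $\pr(uv\in H_y)=O(p)$, and the lower bound follows.
\end{proof}

We will also use the following \emph{insertion rule}. Add one half-edge on each side to a uniform configuration with $k-1$ edges. With probability $1/k$ join them to each other. Otherwise, break a uniformly chosen edge and join them to its two halves. The result is uniform, and each old edge is broken with probability $1/k$.

\subsection{A rectangle with given degrees}\label{ss.fixed}

Fix $D_A,D_B\ge\log n$. A degree vector is \emph{capped} if it is at most $D_A$ on $A$ and at most $D_B$ on $B$. If $z$ is capped and $D_AD_B\le5p|z|$, then $(z,L)$ is 5-light. We write $\sigma_\theta(z)$ for $\sigma(z)$ with $F=L$ and $\phi=\theta\nu$, and we put
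\[
\psi(z)=\ex\,\nu(\Gamma_z).
\]
The next lemma compares the two models one edge at a time, as in the coupling arguments that go back to Kim and Vu \cite{KV}. The tilt $e^{\theta\nu}$ will later turn this estimate of the mean into a tail bound.

\begin{lemma}\label{lem.fixed}
Let $z$ be capped, $D_AD_B\le5p|z|$ and $|\theta|\le p$. Let $H$ have law proportional to $e^{\theta\nu}$ on the simple graphs with degrees $z$ that avoid $L$. Then $|\ex\nu(H)-\psi(z)|=O(pn)$.
\end{lemma}

\begin{proof}
Such graphs exist by Lemma \ref{lem.switch}, so $k=|z|\le n^2$. We may assume $k>i_0=\lceil pn\rceil$. Reveal the edges of $H$ in a uniformly random order, and let $F_i$ be the set of revealed edges when $i$ edges remain hidden. For a multiset $F$ of edges, let $y$ be $z$ minus the degree vector of $F$, and put $\Psi(F)=\ex\nu(F\cup\Gamma_y)$. Then $\Psi(F_k)=\psi(z)$ and $|\Psi(F_{i_0})-\nu(H)|\le i_0$. It suffices to prove that
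\begin{equation}\label{eq.step}
|\ex\Psi(F_{i-1})-\ex\Psi(F_i)|=O(pn/k)\qquad(i_0<i\le k).
\end{equation}

Given $H$, a fixed set of $N$ edges contains at most $6Ni/k+15\log n$ hidden edges, except with probability $n^{-10}$. This is Chernoff's bound for the hypergeometric law. Apply it to the edges at each vertex $x$, and to the edges at the neighbours of $x$ in $H\cup L$. The latter sets have size at most $2D_AD_B$. Since $D_A,D_B\ge\log n$ and $pi\ge\log^2n$, the three quantities in \eqref{eq.light} for $(y,F_i\cup L)$ are then
\[
O(D_AD_B\,i/k+\log^2n)=O(pi).
\]
So $(y,F_i\cup L)$ is $O(1)$-light, except with probability $O(n^{-9})$. In this case we call $F_i$ light. The other case contributes $O(n^{-8})$ to \eqref{eq.step}.

Fix a light value $F$ of $F_i$. Let $q'$ be the conditional law of the next revealed edge, and let $q(uv)=y_uy_v/i^2$. These two laws have the same row and column marginals. We have $q'=0$ on $F\cup L$, and $q'=e^{O(p)}q$ elsewhere by Lemma \ref{lem.switch}. Also $\Psi(F)=\sum_eq(e)\Psi(F+e)$.

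Fix a rule that chooses a maximum matching from each set of pairs outside $L$. Let $\MM$ be the matching chosen for $F\cup\Gamma_y$, and let $Y(F)=\ex|\MM\setminus F|$. For each pair in $\MM\setminus F$, mark a uniformly chosen edge of $\Gamma_y$ on that pair. Let $\alpha_x$ be the probability that a given half-edge at $x$ lies on a marked edge. Then $\sum_Ay_u\alpha_u=\sum_By_v\alpha_v=Y(F)$. Two given half-edges can be joined by one transposition, which destroys only the edges containing them. Therefore
\[
J(uv):=\Psi(F+uv)-\Psi(F)+\alpha_u+\alpha_v\ge0,\qquad\sum_eq(e)J(e)=\frac{2Y(F)}i .
\]
As the marginals of $q$ and $q'$ agree,
\begin{equation}\label{eq.drift}
\Big|\sum_eq'(e)\Psi(F+e)-\Psi(F)\Big|=\Big|\sum_e(q'(e)-q(e))J(e)\Big|\le O(p)\frac{Y(F)}i+\sum_{e\in F\cup L}q(e)J(e).
\end{equation}

By lightness, the terms $\alpha_u+\alpha_v$ contribute $O(p)Y(F)/i$ to the last sum. An edge $uv\in F\cup L$ does not change the set of available pairs. So the insertion rule shows that $\Psi(F+uv)-\Psi(F)$ is at most $1/i$ times the expectation of $|\MM\setminus F|$, conditioned on two given half-edges at $u$ and $v$ being joined. These terms therefore contribute at most $i^{-2}\,\ex\big[N|\MM\setminus F|\big]$, where $N$ is the number of edges of $\Gamma_y$ lying on $F\cup L$.

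There are $R=O(pi^2)$ pairs of half-edges that can form such an edge. Thus, for $j\le i$,
\[
\pr(N\ge j)\le\binom Rj\frac{(i-j)!}{i!}\le\Big(\frac{e^2R}{ij}\Big)^j.
\]
Hence $N=O(pi)$ except with probability $n^{-10}$, and \eqref{eq.drift} is at most $O(p)Y(F)/i+n^{-9}$.

It remains to bound the mean of $Y(F_i)/i$ over the light $F_i$. Trivially $Y(F)/i\le n/i$. Also, $Y(F)/i$ is at most the probability that a uniform edge of $\Gamma_y$ lies on a pair in $\MM\setminus F$. Since $q\le2q'$ outside $F\cup L$, the mean in question is at most twice the probability that the last edge of $F_{i-1}$ belongs to the matching chosen for $F_{i-1}$ together with its random completion. Given the set $F_{i-1}$, its last edge is uniform among $k-i+1$ edges. So the mean is at most
\[
\min\Big\{\frac ni,\frac{2n}{k-i+1}\Big\}\le\frac{4n}k,
\]
which proves \eqref{eq.step}.
\end{proof}

\subsection{The number of edges in a rectangle}\label{ss.edges}

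Let $G_1,G_2$ be independent copies of $G$. Let $H_i=G_i\cap Q$, and let $z^i$ be its degree vector. We fix a large absolute constant $K_0$. If $M\ge K_0pn$, then
\begin{equation}\label{eq.M}
\frac{M^2}{M+n}\ge\frac{pM}{p_0+1/K_0}\qquad\text{and}\qquad pM\ge K_0p^2n.
\end{equation}

\begin{lemma}\label{lem.size}
Let $M=k_1+k_2\ge K_0pn$, $D_AD_B\le pM$ and $|k_1-k_2|\ge M/3$. Then
\[
\pr\big(z^1,z^2\text{ are capped},\ |z^1|=k_1,\ |z^2|=k_2\big)\le\exp\{-c_0M^2/(M+n)\}
\]
for an absolute constant $c_0\in(0,1)$.
\end{lemma}

The proof uses Lorentzian polynomials, whose connection with counting bipartite graphs was developed in \cite{BLP}. A homogeneous polynomial $\sum c_\alpha\xi^\alpha$ with nonnegative coefficients is \emph{denormalized Lorentzian} (DL) if its normalization $\sum c_\alpha\xi^\alpha/\alpha!$ is Lorentzian. We need the following results of Br\"and\'en and Huh \cite[Theorems 2.10 and 2.25, Corollary 3.8]{BH}; see also \cite[Section 4]{BLP}.
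\begin{itemize}
\item A polynomial as above is DL if and only if its support is M-convex and each matrix $(c_{\alpha+\one_i+\one_j})_{i,j}$ has at most one positive eigenvalue. In two variables, this means that the coefficients are log-concave with no internal zeros.
\item A product of DL polynomials is DL.
\item A Lorentzian polynomial remains Lorentzian when variables are set equal.
\end{itemize}
Here M-convexity means that if $\alpha,\beta$ are in the support and $\alpha_i>\beta_i$, then $\alpha-\one_i+\one_j$ is in the support for some $j$ with $\alpha_j<\beta_j$.

It follows that the DL property survives multiplication by a monomial, division by a monomial factor, and restriction to the exponents in a box. Indeed, such a restriction preserves M-convexity, and upper bounds on the exponents only replace some rows and columns, and some diagonal entries, of the matrices by zero.

\begin{proof}[Proof of Lemma \ref{lem.size}]
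Extend each degree vector $z$ by zero outside $A\cup B$. Let $N(z)$ be the number of simple graphs that avoid $Q\cup L$ and have degrees $d-z$. Put
\[
W(k)=\sum_{z\text{ capped},\ |z|=k}N(z)\frac{k!}{z!},\qquad\gamma_k=(k+2n)!.
\]
We claim that $\gamma_kW(k)$ is log-concave with no internal zeros. Consider the polynomial
\[
g=\sum_{k=0}^{n^2}\ \sum_{a\in\N^A,\ \sum_ua_u=k}\frac{\gamma_k}{a!}\,\xi^a\zeta^{n^2-k}.
\]
It has full support. Take its matrix at the exponent of $\xi^a\zeta^{n^2-2-k}$, and multiply the row and the column of each $\xi_u$ by $a_u+1$. The Schur complement of the $(\zeta,\zeta)$ entry is then a positive multiple of
\[
\Big(\frac1{k+2n+2}-\frac{\one_{\{u=u'\}}}{a_u+2}\Big)_{u,u'\in A}.
\]
This is negative semidefinite by the Cauchy--Schwarz inequality, because $\sum_u(a_u+2)\le k+2n$. So $g$ is DL, and it stays DL when we restrict it to $a\le D_A$.

Multiply the restricted $g$ by the DL polynomial $\prod_{uv\notin Q\cup L}(\xi_u+\eta_v)$. Let $\beta_v+d_v$ be the number of factors containing $\eta_v$. The coefficient of $\prod_u\xi_u^{d_u-z_u}\prod_v\eta_v^{\beta_v+z_v}$ in this product of linear forms is $N(z)$. Keep the terms in which each $\xi_u$ has exponent $d_u$, and each $\eta_v$ has exponent in $[\beta_v,\beta_v+D_B]$, or exactly $\beta_v$ if $v\notin B$. After shifting the exponents we get the DL polynomial
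\[
\sum_{z\text{ capped}}\frac{\gamma_{|z|}N(z)}{\prod_{u\in A}z_u!}\ \zeta^{n^2-|z|}\prod_{v\in B}\eta_v^{z_v}.
\]
Normalize it and set all the $\eta_v$ equal to $\eta$. The resulting Lorentzian polynomial is the normalization of $\sum_k\gamma_kW(k)\eta^k\zeta^{n^2-k}$. This proves the claim.

Assume $k_1<k_2$, and let $a=\lfloor M/2\rfloor$, $b=\lceil M/2\rceil$. The claim gives
\[
W(k_1)W(k_2)\le W(a)W(b)\prod_{i=1}^{a-k_1}\frac{k_1+i+2n}{b+i+2n}\le W(a)W(b)\,e^{-cM^2/(M+n)}.
\]
Let $Z$ be the number of possible graphs $G$. Then $\pr(z^1=z)=N(z)\sigma_0(z)|z|!/(z!\,Z)$. Since $\sigma_0\le1$, the probability in the lemma is at most $W(k_1)W(k_2)/Z^2$. Part 1) of Lemma \ref{lem.switch} gives $W(a),W(b)\le e^{O(pM)}Z$. By \eqref{eq.M}, the factor $e^{O(pM)}$ is absorbed in the exponent.
\end{proof}

\subsection{Comparing two independent networks}\label{ss.two}

\begin{prop}\label{prop.two}
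Let $M=|z^1|+|z^2|$. With probability at least $1-e^{-p^2n}$, the following implication holds: if $z^1+z^2$ is capped and $D_AD_B\le p\max\{M,pn\}$, then $|\nu(H_1)-\nu(H_2)|\le Cpn$.
\end{prop}

We split the difference of $G_1$ and $G_2$ outside $Q$ into alternating trails, by choosing random pairings at the vertices. This device comes from the analysis of Markov chains \cite{KTV,McQ}. The trails may be long, but exchanging the two graphs along one of them changes only two degrees in $Q$.

We first extend $\psi$. Suppose that $y\in\N^{A\cup B}$ has sums at most $k$ over $A$ and over $B$. Add dummy half-edges so that each side has $k$, take a uniform bijection, and discard the edges containing a dummy. Let $\psi(y;k)$ be the expected value of $\nu$ for the result, so that $\psi(z)=\psi(z;|z|)$. This function has two properties.
\begin{itemize}
\item[(a)] It is increasing in $y$, and it drops by at most one when a half-edge is deleted. If $y'$ is obtained from $y$ by deleting each half-edge with probability at most $\delta$, not necessarily independently, then $\ex\psi(y';k)\ge\psi(y;k)-2\delta n$.
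\item[(b)] If $k\le k'$, then $0\le\psi(y;k)-\psi(y;k')\le\min\{k,n\}(k'-k)/k'$.
\end{itemize}
For (a), turn the deleted half-edges into dummies. Each edge of a maximum matching is then lost with probability at most $2\delta$. For (b), add dummies by the insertion rule. Each edge then survives with probability $k/k'$.

\begin{proof}[Proof of Proposition \ref{prop.two}]
The conclusion is trivial if $M<K_0pn$, once $C\ge K_0$. We therefore work on the event that
\begin{equation}\label{eq.good}
w=z^1+z^2\text{ is capped},\qquad M\ge K_0pn,\qquad D_AD_B\le pM.
\end{equation}
This event depends only on $w$. Factors polynomial in $n$ will be absorbed using $p^2n\ge\log^2n$.

\medskip
\noindent\emph{Step 1: the skeleton.}
Let $E_i=G_i\setminus Q$. Give colour $i$ to the edges of $E_1\triangle E_2$ that lie in $E_i$. Attach $w_x$ labelled \emph{stubs} to each $x\in A\cup B$. Give colour 1 to a uniformly chosen set of $z^1_x$ of them, and colour 2 to the others. Counting both edges and stubs, the two colours occur equally often at each vertex $x$, say $b_x$ times. Pair them at $x$ by a uniform bijection.

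The \emph{skeleton} $\Sigma$ consists of $w$, $E_1\cap E_2$, $E_1\triangle E_2$ and the pairings, with the colours forgotten. The pairings form closed trails and \emph{segments}. A segment is a trail, possibly without edges, that joins two stubs. Every colouring that alternates along the closed trails and the segments gives graphs $E_1,E_2$ with degrees $d-z^1,d-z^2$.

Write $k_i=|z^i|$, and tilt the law of $(G_1,G_2)$ by $e^{\theta(\nu(H_1)-\nu(H_2))}$, where $0\le\theta\le p$. A coloured skeleton then has probability proportional to
\[
\frac{k_1!\,\sigma_\theta(z^1)}{z^1!}\cdot\frac{k_2!\,\sigma_{-\theta}(z^2)}{z^2!}\cdot\prod_x\frac{z^1_x!\,z^2_x!}{w_x!\,b_x!}.
\]
Thus, given $\Sigma$, the law of the colouring is proportional to
\begin{equation}\label{eq.colour}
k_1!\,k_2!\,\sigma_\theta(z^1)\,\sigma_{-\theta}(z^2).
\end{equation}
Given the colouring, $H_1$ and $H_2$ are independent. They have the laws in Lemma \ref{lem.fixed}, with parameters $\theta$ and $-\theta$.

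Call a segment \emph{mixed} if it joins a row to a column, and \emph{pure} otherwise. By parity, the two stubs of a mixed segment have the same colour, which we call its colour. The stubs of a pure segment have different colours. If there are $r$ mixed segments, then each side has $h=(M-r)/2$ pure ones. If $j$ mixed segments have colour 1, then
\[
k_1=h+j,\qquad k_2=h+r-j.
\]
Call $j$ \emph{central} if $k_1,k_2\ge M/5$. In this case Lemmas \ref{lem.switch} and \ref{lem.fixed} apply to $z^1$ and $z^2$.

\medskip
\noindent\emph{Step 2: the two sizes are close.}
In this step $\theta=0$. We show that, outside an event of probability $O(e^{-2p^2n})$, \eqref{eq.good} implies that
\begin{equation}\label{eq.close}
j\text{ is central}\qquad\text{and}\qquad\Delta:=|k_1-k_2|=O(p(r+n)).
\end{equation}
Centrality follows from Lemma \ref{lem.size} and \eqref{eq.M}.

Let $\omega(j)$ be the conditional probability of $j$ given $\Sigma$. Take a uniform colouring with parameter $j$, and recolour a uniformly chosen mixed segment of colour 2. The result is a uniform colouring with parameter $j+1$. Hence \eqref{eq.colour} and part 2) of Lemma \ref{lem.switch} show that, for central $j$ and $j+1$,
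\begin{equation}\label{eq.ratio}
\frac{\omega(j+1)}{\omega(j)}=e^{O(p)}\,\frac{1+h/(j+1)}{1+h/(r-j)}=e^{O(p)}\Big(1-\frac{h(2j+1-r)}{(j+1)(h+r-j)}\Big).
\end{equation}

Put $h_0=c_0M^2/(40(M+n))$, and suppose first that $h\le h_0$. Then $j,r-j\ge M/10$ for central $j$, so the logarithm of \eqref{eq.ratio} has absolute value at most $10h/M+O(p)$. Consequently $\omega(j)\le e^{10h_0+O(pM)}\omega(j^*)$ for all central $j$, where $j^*$ corresponds to $k_1=\lceil M/4\rceil$. Fix $M$, average over these skeletons, and apply Lemma \ref{lem.size} to $j^*$. The probability that \eqref{eq.good} holds with this $M$, that $h\le h_0$ and that $j$ is central is at most
\[
M\exp\Big\{10h_0+O(pM)-\frac{c_0M^2}{M+n}\Big\}\le e^{-3p^2n},
\]
by \eqref{eq.M}. We may sum this over $M$.

Suppose now that $h>h_0$. If $r=0$, then $\Delta=0$. Otherwise $r\le M$ gives $h/(rM)\ge c/(r+n)$. For $j\ge r/2$, the ratio \eqref{eq.ratio} is then at most $\exp\{O(p)-c(2j-r)/(r+n)\}$. Multiply these bounds starting from $\lceil r/2\rceil$, and use the symmetry of the colours. For central $j$ with $\Delta=|2j-r|\ge4$ we get
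\[
\omega(j)\le\exp\{O(p\Delta)-c\Delta^2/(r+n)\}.
\]
This is at most $e^{-3p^2n}$ when $\Delta$ exceeds a large constant times $p(r+n)$. This proves \eqref{eq.close}.

\medskip
\noindent\emph{Step 3: the two values of $\psi$ are close.}
Fix $\Sigma$ and $j$ satisfying \eqref{eq.good} and \eqref{eq.close}. Let $\ex_\theta$ denote the conditional expectation under the tilted law. We claim that
\begin{equation}\label{eq.psi}
\ex_\theta\big[\psi(z^1)-\psi(z^2)\big]\le O(pn).
\end{equation}

Match the mixed segments of colour 1 with those of colour 2, using a uniformly chosen matching of largest size. This leaves $\Delta$ segments unmatched. Let $y^i$ be $z^i$ without the stubs of these segments. Both $y^1$ and $y^2$ are degree vectors of size $k=\min\{k_1,k_2\}$.

Given the colouring, each mixed segment is unmatched with probability at most $2\Delta/r$. By (a), deleting the unmatched stubs lowers $\psi(z^i;k_i)$ on average by at most $\min\{2\Delta,4n\Delta/r\}=O(pn)$. By (b), replacing $k_i$ by $k$ changes the value by $O(\min\{M,n\}\Delta/M)=O(pn)$. So it suffices to prove \eqref{eq.psi} for $y^1,y^2$.

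Condition also on the matching of the segments, without its colours. The colours of the stubs are now described by a vector $X$ of bits, with one bit for each pure segment and one for each matched couple. All vectors are possible, and they all have the same $k_1,k_2$. The number of matchings compatible with a colouring depends only on $j$. So the law of $X$ is proportional to $\sigma_\theta(z^1)\sigma_{-\theta}(z^2)$.

Changing one bit moves at most one half-edge of each $z^i$ on each side. The old and the new vector can therefore be reduced to the same vector by removing one half-edge on each side. By part 2) of Lemma \ref{lem.switch}, the probability of $X$ changes by a factor $e^{O(p)}$. Hence each bit has conditional probabilities $\frac12+O(p)$, given any set of other bits. The same holds for the complementary vector $\overline X$.

Couple $X$ with a vector $X'$ that has the law of $\overline X$, bit by bit, using a maximal coupling of the two conditional laws at each step (compare \cite{Mar}). Given all of $X$, each bit of $X'$ differs from the corresponding bit of $X$ with probability $O(p)$. Thus each stub of $y^1(X)$ is missing from $y^1(X')$ with conditional probability $O(p)$. Since $y^2(X)=y^1(\overline X)$, property (a) gives
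\[
\ex_\theta\psi(y^2(X))=\ex_\theta\psi(y^1(X'))\ge\ex_\theta\psi(y^1(X))-O(pn).
\]
This proves \eqref{eq.psi}.

\medskip
\noindent\emph{Step 4: the tail bound.}
By \eqref{eq.psi} and Lemma \ref{lem.fixed}, there is an absolute constant $C'$ such that, for $0\le\theta\le p$,
\[
\frac{d}{d\theta}\log\ex\big[e^{\theta(\nu(H_1)-\nu(H_2))}\,\big|\,\Sigma,j\big]=\ex_\theta\big[\nu(H_1)-\nu(H_2)\big]\le C'pn.
\]
Integrate up to $\theta=p$ and apply Markov's inequality. This gives
\[
\pr\big(\nu(H_1)-\nu(H_2)>(C'+2)pn\,\big|\,\Sigma,j\big)\le e^{-2p^2n}.
\]
The same bound holds with the two graphs exchanged. Together with Step 2, this proves the proposition.
\end{proof}

\subsection{Reduction to sparse rectangles}\label{ss.reduce}

We need two facts about edge counts that hold for all degree sequences. The proof of the first includes Schrijver's lower bound on the number of Eulerian orientations \cite{Sch}.

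\begin{lemma}\label{lem.count}
There is an absolute constant $C_1$ with the following property. Let $U$ be a nonempty set of rows and columns. Let $\mathcal F$ be a set of pairs that all meet $U$, and let $Y=|G\cap\mathcal F|$. If $\tau\ge|U|\log n$, then
\[
\pr\big(\tfrac12\ex Y-C_1\tau\le Y\le2\ex Y+C_1\tau\big)\ge1-e^{-10\tau}.
\]
\end{lemma}

\begin{proof}
Take independent copies $G_1,G_2$, with counts $Y_1,Y_2$. Colour the edges of $G_1\triangle G_2$ by the copy containing them, and let $2b_x$ be the degree of $x$ in this graph. At each $x\notin U$, pair the two colours by a uniform bijection. Condition on $G_1\cap G_2$, $G_1\triangle G_2$ and the pairings. Apart from closed trails avoiding $U$, we get $\sum_{x\in U}b_x$ trails with both ends in $U$ and no inner vertex in $U$. Their colouring is uniform among the alternating colourings that are balanced at each vertex of $U$.

There are $\prod_{x\in U}(2b_x)!/(2^{b_x}b_x!)$ ways to pair the ends of these trails at the vertices of $U$. Each way creates closed trails of even length, so it is compatible with some balanced colouring. Each balanced colouring is compatible with $\prod_{x\in U}b_x!$ pairings. Hence the proportion of balanced colourings among all alternating ones is at least
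\[
\prod_{x\in U}\binom{2b_x}{b_x}4^{-b_x}\ge(2n+1)^{-|U|}.
\]

Each trail contains at most two pairs of $\mathcal F$. So $Y_1-Y_2=\sum_i\pm c_i$ with $\sum_ic_i^2\le2(Y_1+Y_2)$, where $Y_1+Y_2$ is fixed by the conditioning. Hoeffding's inequality for independent signs now gives, for all $a>0$,
\[
\pr\big(|\sqrt{Y_1}-\sqrt{Y_2}|>2\sqrt a\big)\le2(2n+1)^{|U|}e^{-a}.
\]
Twice this bound holds with $Y_2$ replaced by a median $\mu$ of $Y$. Integrating, we get $\ex(\sqrt Y-\sqrt\mu)^2=O(|U|\log n)$, and therefore $|\sqrt{\ex Y}-\sqrt\mu|=O(\sqrt\tau)$. Thus $|\sqrt Y-\sqrt{\ex Y}|=O(\sqrt\tau)$ with probability at least $1-e^{-10\tau}$, which implies the lemma.
\end{proof}

\begin{lemma}\label{lem.mono}
If $u,u'$ are rows with $d_u\le d_{u'}$, then $\ex\,e(\{u\},T)\le\ex\,e(\{u'\},T)+1$ for every set $T$ of columns. The same holds with rows and columns exchanged.
\end{lemma}

\begin{proof}
Condition on all other rows, and on the at most two columns joined to $u$ or $u'$ in $L$. Let $I,I'\in\{0,1\}$ be the numbers of edges from $u,u'$ to these columns. The remaining columns that are adjacent to exactly one of $u,u'$ are split uniformly between them. The two parts have fixed sizes $a,a'$, with $a+I\le a'+I'$. So the conditional mean of $e(\{u\},T)-e(\{u'\},T)$ is at most $I+\max\{I'-I,0\}\le1$.
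\end{proof}

Let $c_1$ be a small absolute constant, and fix
\[
\sqrt n\log n\le t\le c_1n,\qquad s=\lceil t/\log n\rceil,\qquad\lambda=t^2/n.
\]
Then $\lambda\ge\log^2n$ and $(\log n)/s\le t/n$. A \emph{block} is a rectangle with $s$ rows and $s$ columns. Let $\mathcal B$ be the event that the edge count of every block satisfies the bounds of Lemma \ref{lem.count} with $\tau=s\log n$. By the union bound, $\pr(\mathcal B)\ge1-n^{-8s}\ge1-e^{-8t}$.

\begin{defi}[Sparse rectangle]
A rectangle is \emph{sparse} if every block in it has at most $(2C_1+2)s\log n$ edges in expectation.
\end{defi}

\begin{lemma}\label{lem.trim}
From any sparse rectangle we can delete a deterministic set of $O(t)$ rows and columns, so that the remaining rectangle $Q'$ is empty or has the following property. Let $\hat k=\max\{t,\ex|G\cap Q'|\}$. There are $a,b\ge\log n$ that bound the expected degrees of the rows and of the columns in $G\cap Q'$, respectively, and satisfy
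\[
ab=O(\hat k\log n/s).
\]
\end{lemma}

\begin{proof}
In each round, delete the $s$ rows and the $s$ columns with the largest expected degrees in the current rectangle. If a side has fewer than $s$ vertices, delete that side and stop. Otherwise, stop after the first round $Q^+\to Q'$ that reduces the quantity $\hat k$ by a factor of at most 2. There are $O(\log n)$ rounds, so $O(t)$ vertices are deleted.

Let $S,T$ be the rows and the columns deleted in the last round. Let $a_0,b_0$ be their smallest expected degrees in $G\cap Q^+$. Then $a_0,b_0\le2\hat k/s$. Put $a=\max\{a_0,\log n\}$ and $b=\max\{b_0,\log n\}$. Since $\hat k/s\ge\frac12\log n$, we are done unless $a_0,b_0\ge K\log n$, where $K$ is a large constant.

In that case, Lemma \ref{lem.count} shows that with probability at least $1/2$ the following hold. The event $\mathcal B$ occurs, so each block of $Q^+$ contains at most $C_2s\log n$ pairs of $G\cup L$, for an absolute constant $C_2$. Moreover, the degrees in $G\cap Q^+$ are at least $a/4$ on $S$ and at least $b/4$ on $T$.

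Fix such a $G$. Choose $u\in S$ uniformly, and then a uniform edge $uv'$ of $G\cap Q^+$ at $u$. Independently, choose $v\in T$ and an edge $u'v$ in the same way. Then $uv\in G\cup L$ with probability at most $C_2\log n/s$.

The $s$ most likely values of $v'$ have total probability at most $4C_2\log n/a\le1/10$, and every other value has probability at most $1/s$. The same holds for $u'$. A nonnegative vector with sum at most 1 and entries at most $1/s$ is dominated by a mixture of uniform laws on sets of size $s$. Therefore $u'v'\in G\cup L$ with probability at most $1/5+C_2\log n/s$.

It follows that at least $s^2ab/32$ choices of $(u,v',u',v)$ have $uv,u'v'\notin G\cup L$. For each of them, replace $uv',u'v$ by $uv,u'v'$. This preserves the degrees, and it can be undone from the two new edges. The first of these lies in $S\times T$ and the second in $Q^+$. Since $G$ is uniform,
\[
\frac{s^2ab}{64}\le\ex\big[e(S,T)\,|G\cap Q^+|\big]\le2C_2\hat ks\log n+n^4e^{-8t}.\qedhere
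\]
\end{proof}

\begin{lemma}\label{lem.sparse}
For every sparse rectangle $Q$ there is a number $\mu_Q$ such that
\[
\pr\big(|\nu(G\cap Q)-\mu_Q|>Ct\big)\le e^{-2\lambda}.
\]
\end{lemma}

\begin{proof}
Deleting a vertex changes $\nu$ by at most one. So it suffices to treat a nonempty rectangle $Q'=A\times B$ given by Lemma \ref{lem.trim}. Put $D_A=(4+2C_1)a$ and $D_B=(4+2C_1)b$. Then
\[
D_AD_B=O(\hat kt/n),\qquad D_A+D_B=O(\hat k/s).
\]
Call a row \emph{heavy} if its degree in $G\cap Q'$ exceeds $D_A/2$. Define heavy columns in the same way, using $D_B$.

Let $\ell=\lceil\lambda/\log n\rceil$. By Lemma \ref{lem.count}, a given set of $\ell$ rows is entirely heavy with probability at most $n^{-10\ell}$, and the same holds for columns. Hence, except with probability $2e^{-9\lambda}$, there are fewer than $\ell$ heavy rows and fewer than $\ell$ heavy columns.

Let $\mathcal E$ be the set of graphs with no heavy vertex and with $\max\{t,|G\cap Q'|\}\ge\hat k/2$. This maximum has mean at least $\hat k$ and is at most $n^2$. Thus $\pr(\mathcal E)\ge t/(2n^2)-2n^{-9}\ge n^{-2}$.

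Apply Proposition \ref{prop.two} with $p=Kt/n$, where $K\ge3$ is a large constant. We apply it to every rectangle obtained from $Q'$ by deleting fewer than $\ell$ rows and fewer than $\ell$ columns. There are at most $n^{2\ell}\le e^{4\lambda}$ such rectangles. So its implication holds for all of them, except with probability $e^{-5\lambda}$.

Suppose that $G_2\in\mathcal E$, and that $G_1$ has fewer than $\ell$ heavy vertices on each side. Delete these vertices. In the resulting rectangle $z^1+z^2$ is capped. The graph $G_2$ has lost at most $\ell(D_A+D_B)=O(\hat kt/n)\le\hat k/4$ edges, so $\max\{M,t\}\ge\hat k/4$. For large $K$ this gives $D_AD_B\le p\max\{M,pn\}$. As $\ell\le t$, we conclude that
\[
\pr\big(G_2\in\mathcal E,\ |\nu(G_1\cap Q')-\nu(G_2\cap Q')|>Ct\big)\le3e^{-5\lambda}.
\]
For some value of $G_2$ in $\mathcal E$, the conditional probability of this deviation is at most $3n^2e^{-5\lambda}\le e^{-2\lambda}$. Take $\mu_Q=\nu(G_2\cap Q')$ for this value.
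\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Order the rows, and also the columns, by nondecreasing degree. Let $\mathcal Q$ be the family of sparse rectangles $A\times B$ in which $A$ and $B$ are initial intervals, possibly empty. It is deterministic and has at most $(n+1)^2$ members. We claim that on $\mathcal B$,
\begin{equation}\label{eq.min}
\nu(G)\le\min_{A\times B\in\mathcal Q}\big\{2n-|A|-|B|+\nu(G\cap(A\times B))\big\}\le\nu(G)+2s.
\end{equation}
The first inequality holds for every rectangle. For the second, let $A^*,B^*$ attain the minimum in \eqref{eq.konig}. If one of them has fewer than $s$ elements, then $\nu(G)\ge n-s$, and we use the rectangle with all rows and no columns.

Otherwise, let $S,T$ be the last $s$ elements of $A^*,B^*$. Since $e(S,T)=0$ and $\mathcal B$ holds, this block has at most $2C_1s\log n$ edges in expectation. Let $A$ be the set of rows preceding all of $S$, and $B$ the set of columns preceding all of $T$. By Lemma \ref{lem.mono}, the expected edge count of any block of $A\times B$ exceeds that of $S\times T$ by at most $2s$. So $A\times B\in\mathcal Q$. The set $(A\setminus A^*)\cup(B\setminus B^*)$ covers all edges of $G\cap(A\times B)$. Hence the expression in \eqref{eq.min} for this rectangle is at most
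\[
2n-|A\cap A^*|-|B\cap B^*|=\nu(G)+2s.
\]

Put $\mu=\min_{\mathcal Q}\{2n-|A|-|B|+\mu_{A\times B}\}$. By \eqref{eq.min} and Lemma \ref{lem.sparse},
\[
\pr\big(|\nu(G)-\mu|>Ct\big)\le e^{-8t}+(n+1)^2e^{-2\lambda}\le e^{-\lambda}.
\]
Since $0\le\nu\le n$ and $ne^{-\lambda}\le1$, this also gives $|\ex\nu(G)-\mu|=O(t)$. Thus, for an absolute constant $C'$,
\[
\pr\big(|\nu(G)-\ex\nu(G)|>C't\big)\le e^{-t^2/n}\qquad(\sqrt n\log n\le t\le c_1n).
\]
Taking $t=\eps n/C'$ proves the theorem for $C'\log n/\sqrt n\le\eps\le C'c_1$. For larger $\eps\le1$ we use the bound for $t=c_1n$ and decrease $c$. For $\eps\ge1$ the probability is zero, so bounded values of $n$ are covered by increasing $C$.
\end{proof}

\section{Almost sure convergence of the matching ratio}\label{s.as}

\begin{proof}[Proof of Theorem \ref{thm.as}]
With $\eps=C\log n/\sqrt n$, the bounds of Theorems \ref{thm.conf} and \ref{thm.main} are summable in $n$. Part 1) follows from the Borel--Cantelli lemma. Under the hypothesis of part 2), we have $\ex m(G_n)\to m_E(G,o)$ by \cite[Theorem 3.3]{BT}. Now apply part 1).
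\end{proof}

\begin{rem}
Consider the configuration model with prescribed total degrees. Suppose that their empirical distribution converges to a law with finite positive mean, and that the means converge to this mean. Then the local weak limit is a unimodular Galton--Watson tree \cite[Chapter 4]{vdH} with independently oriented edges, so Theorem \ref{thm.as} applies. This includes power-law degrees with exponent in $(2,3]$. The almost sure result for the configuration model in \cite[Section 3.2.1]{BT} assumes a finite moment of order greater than two.
\end{rem}

\begin{thebibliography}{99}
\small
\bibitem{Bar} A. Barvinok, On the number of matrices and a random matrix with prescribed row and column sums and 0--1 entries, \emph{Adv. Math.} 224 (2010).
\bibitem{BT} D. Beringer and \'A. Tim\'ar, Controllability, matching ratio and graph convergence, arXiv:1801.09647.
\bibitem{BR} B. Bollob\'as and O. Riordan, An old approach to the giant component problem, \emph{J. Combin. Theory Ser. B} 113 (2015).
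\bibitem{BLS} C. Bordenave, M. Lelarge and J. Salez, Matchings on infinite graphs, \emph{Probab. Theory Related Fields} 157 (2013).
\bibitem{BH} P. Br\"and\'en and J. Huh, Lorentzian polynomials, \emph{Ann. of Math.} 192 (2020).
\bibitem{BLP} P. Br\"and\'en, J. Leake and I. Pak, Lower bounds for contingency tables via Lorentzian polynomials, arXiv:2008.05907.
\bibitem{EL} G. Elek and G. Lippner, Borel oracles. An analytical approach to constant-time algorithms, \emph{Proc. Amer. Math. Soc.} 138 (2010).
\bibitem{FQW} W. Fu, Q. Qin and G. Wang, Spectral gap for the binary fixed-margin swap chain, arXiv:2606.22636.
\bibitem{vdH} R. van der Hofstad, \emph{Random Graphs and Complex Networks}, Vol. 2, Cambridge University Press, 2024.
\bibitem{Jan} S. Janson, The probability that a random multigraph is simple, \emph{Combin. Probab. Comput.} 18 (2009).
\bibitem{KTV} R. Kannan, P. Tetali and S. Vempala, Simple Markov-chain algorithms for generating bipartite graphs and tournaments, \emph{Random Structures Algorithms} 14 (1999).
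\bibitem{KV} J. H. Kim and V. H. Vu, Sandwiching random graphs: universality between random graph models, \emph{Adv. Math.} 188 (2004).
\bibitem{LMT} J. Larkin, B. D. McKay and F. Tian, Subgraphs in random graphs with specified degrees and forbidden edges, arXiv:2510.24276.
\bibitem{LSB} Y.-Y. Liu, J.-J. Slotine and A.-L. Barab\'asi, Controllability of complex networks, \emph{Nature} 473 (2011).
\bibitem{Mar} K. Marton, A measure concentration inequality for contracting Markov chains, \emph{Geom. Funct. Anal.} 6 (1996).
\bibitem{McD} C. McDiarmid, Concentration for independent permutations, \emph{Combin. Probab. Comput.} 11 (2002).
\bibitem{McK} B. D. McKay, Subgraphs of random graphs with specified degrees, \emph{Congr. Numer.} 33 (1981).
\bibitem{McQ} C. McQuillan, Approximating Holant problems by winding, arXiv:1301.2880.
\bibitem{Meh} B. Mehrdad, Graphs versus loopless digraphs with a given degree sequence, and convergence of uniformly random graphs at every density, arXiv:2611.02191.
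\bibitem{Sch} A. Schrijver, Bounds on the number of Eulerian orientations, \emph{Combinatorica} 3 (1983).
\bibitem{Tal} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \emph{Publ. Math. IH\'ES} 81 (1995).
\bibitem{Wor} N. C. Wormald, Models of random regular graphs, in \emph{Surveys in Combinatorics, 1999}, Cambridge University Press, 1999.
\end{thebibliography}

\end{document}
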